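\documentclass[parskip=never,abstracton]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Sh}{\mathrm{Sh}}
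\newcommand{\SSh}{\mathrm{SSh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bU}{\mathbf{U}}

\title{The product problem in strong shape theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this work, we settle Marde\v{s}i\'c's problem of whether the Cartesian product of a compactum and a polyhedron is their product in the strong shape category. The existence half of the universal property always holds, and the uniqueness half fails. In fact, the Hawaiian earring and a countably infinite wedge of circles have no product at all, in either the shape or the strong shape category. We then determine which finite-dimensional continua have products with all finite-dimensional polyhedra: they are those whose \v{C}ech cohomology commutes with products of local coefficients. We close with a conjectural criterion for an arbitrary continuum and connected polyhedron, which we prove in finite dimensions.
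\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{Towards a solution of the product problem}
\addcontentsline{toc}{subsection}{Towards a solution of the product problem}

The shape category $\Sh$ and the strong shape category $\SSh$ extend the homotopy theory of polyhedra to all topological spaces. Both replace a space by a system of polyhedra approximating it, the first up to homotopy and the second up to coherent homotopy. In the homotopy category, $X\times Y$ is the product of $X$ and $Y$ for trivial reasons. Whether this survives the passage to shape is a delicate matter, because an open cover of $X\times Y$ need not be refined by a product of covers.

For $\Sh$, the question goes back to Keesling \cite{Kee}, who gave a positive answer for two compact Hausdorff spaces and a counterexample with two non-compact factors. Kodama \cite{Kod} gave a positive answer when one factor is a pointed FANR and the other is metrizable. (An FANR is a compactum shape dominated by a polyhedron.) Attention then turned to the product of a compactum $X$ with a polyhedron $P$. Dydak and Marde\v{s}i\'c \cite{DM} showed that this need not be a product in $\Sh$, and Marde\v{s}i\'c announced in a lecture that the Hawaiian earring and a wedge of circles give another such example.

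One might hope that this failure is caused only by the lack of coherence in $\Sh$. Marde\v{s}i\'c took up the question for $\SSh$ in \cite{M01}, and proved in \cite{M04} that an FANR and a finitistic space have the expected product. The problem treated in \cite{M13} is the following.

\begin{quote}
\emph{Is the Cartesian product of a compact Hausdorff space $X$ and a polyhedron $P$ their product in $\SSh$?}
\end{quote}

This asks whether each pair of morphisms $Z\to X$, $Z\to P$ comes from a morphism $Z\to X\times P$, and whether that morphism is unique. Existence is proved in \cite{M13} when $X$ is metrizable, or when $Z$ is metrizable or homotopy equivalent to a polyhedron. To our knowledge, uniqueness has remained open.

We answer both halves. Write $\HH$ for the Hawaiian earring, and $R$ for the wedge of countably infinitely many circles with its CW topology.

\begin{introtheorem}\label{thm:A}
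\leavevmode
\begin{enumerate}
\item For all spaces $X$, $Z$ and every polyhedron $P$, the map
\[
\SSh(Z,X\times P)\longrightarrow \SSh(Z,X)\times\SSh(Z,P)
\]
is surjective.
\item For $X=\HH$ and $P=R$ there is a space $Z$ for which it is not injective. Moreover, no topological space is a product of $\HH$ and $R$, in either $\SSh$ or $\Sh$.
\end{enumerate}
\end{introtheorem}

The two parts are Corollary~\ref{cor:exist} and Theorem~\ref{thm:earring}. In particular, neither category has binary products. Our main theorem identifies the obstruction.

\begin{introtheorem}\label{thm:B}
For a finite-dimensional continuum $X$, the following are equivalent.
\begin{enumerate}
\item $X\times Y$ is a product in $\SSh$ for every space $Y$ which has a strong expansion by finite-dimensional polyhedra.
\item Some topological space is a product of $X$ and $R$ in $\SSh$.
\item The \v{C}ech cohomology of $X$ commutes with products of local coefficients.
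\end{enumerate}
\end{introtheorem}

The precise form of the last condition appears in Theorem~\ref{thm:main}. The difficulty is that a universal property in $\SSh$ can be tested only against topological spaces, and not against arbitrary inverse systems. We show that spaces with a single non-isolated point are already enough to detect homotopy pro-groups. A product, if it exists, therefore has the cohomology of the product of two expansions. On the other hand, it is a topological space, and so one can form locally finite infinite sums of cohomology classes on it. Condition 3 expresses the compatibility of these two facts.

\subsection*{Applications}
\addcontentsline{toc}{subsection}{Applications}

In Section~\ref{sec:app} we draw several consequences.
\begin{itemize}
\item A continuum of any dimension which has a product with $R$ in $\SSh$ has finitely generated \v{C}ech cohomology groups and a Mittag-Leffler fundamental pro-group.
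\item If $X$ is a connected FANR, then $X\times Y$ is a product in $\SSh$ for every space $Y$. The finitistic hypothesis of \cite{M04} can thus be dropped.
\item A finite-dimensional continuum with trivial fundamental pro-group has a product with $R$ in $\SSh$ if and only if it is an FANR. Without a condition on the fundamental pro-group this is false.
\end{itemize}

\subsection*{Relation to expansions}
\addcontentsline{toc}{subsection}{Relation to expansions}

The positive result of \cite{M04} is obtained by showing that a product of strong expansions is again a strong expansion. In Section~\ref{sec:conj} we conjecture that, for a continuum and a connected polyhedron, this sufficient condition is also necessary. We prove this when both factors are finite-dimensional, and deduce a counterpart of Theorem~\ref{thm:B} for the polyhedral factor. The infinite-dimensional case of the conjecture is left open.

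\section{Preliminaries}

We collect here the conventions and standard results we need. We refer to \cite{MS,M00} for shape theory and to \cite{HTT} for $\infty$-categories.

\subsection{Pro-spaces and strong shape}

\begin{notation}
A \emph{polyhedron} is the realization of a simplicial complex, with the CW topology. A \emph{continuum} is a non-empty compact connected metrizable space. We write $\cS$ for the $\infty$-category of homotopy types, and call the objects of $\Pro(\cS)$ \emph{pro-spaces}. Thus
\[
\Map(\{A_\lambda\},\{B_\mu\})=\lim_\mu\colim_\lambda\Map(A_\lambda,B_\mu).
\]
\end{notation}

The assignment $A\mapsto\Map(A,-)$ identifies $\Pro(\cS)^{\mathrm{op}}$ with the $\infty$-category of accessible functors $\cS\to\cS$ preserving finite limits. Finite limits and finite colimits of pro-spaces are computed levelwise. Every (pointed) map of pro-spaces is represented by a level map of strictly commuting inverse systems of (pointed) Kan complexes, indexed by a directed set. For these facts see \cite{BHH}.

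For topological spaces $Z$ and $K$, let $\cM(Z,K)$ be the Kan complex of continuous maps $Z\times\Delta^\bullet\to K$. A map from $Z$ to an inverse system of polyhedra $\{Z_\lambda\}$ is a \emph{strong expansion} if
\[
\colim_\lambda \cM(Z_\lambda,K)\longrightarrow\cM(Z,K)
\]
is a weak equivalence for every ANR $K$. The definition in \cite{M00} asks only that the homotopy fibres be non-empty and connected. Applying it to the ANRs $K^{S^n}$ shows that the two definitions agree.

Every space has a strong expansion, and we write $\Pi Z$ for the resulting pro-space. It is characterized by
\[
\Map(\Pi Z,K)\simeq\cM(Z,K).
\]
Strong shape morphisms are morphisms between strong expansions in the homotopy category of pro-spaces \cite{M00,BHH}, so that
\[
\SSh(Z,X)=\pi_0\Map(\Pi Z,\Pi X),\qquad\text{whereas}\qquad \Sh(Z,X)=\lim_\lambda\,[Z,X_\lambda].
\]
For the description of strong shape by mapping spaces, see also \cite[\S7.1.6]{HTT} and \cite{Hoy}.

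\begin{remark}\label{rem:Pi}
It follows from the characterization that $\Pi$ sends a polyhedron to its homotopy type, disjoint unions to coproducts, and double mapping cylinders to pushouts. If a continuum $X$ is the limit of a tower of finite connected polyhedra $X_n$, then $\Pi X=\{X_n\}$, and we denote this pro-space by $\bX$. Such a tower always exists, and by Freudenthal's theorem it can be chosen with $\dim X_n\leq\dim X$.
\end{remark}

\subsection{Local coefficients}

Let $M$ be a local system of abelian groups on $L\in\cS$, and let $K(M,q)\to L$ be the associated bundle of Eilenberg--Mac Lane spaces. For a pro-space $A$ over $L$ we set
\[
H^q(A;M)=\pi_0\Map_{/L}(A,K(M,q))=\colim_\lambda H^q(A_\lambda;M).
\]
For $A=\bX$ and $L=X_m$ this is \v{C}ech cohomology, and we write it as $H^q(X;M)$.

\begin{proposition}[Artin--Mazur {\cite[\S4]{AM}}]\label{prop:AM}
A map $A\to B$ of pointed connected pro-spaces which induces isomorphisms on all homotopy pro-groups induces isomorphisms $H^q(B;M)\cong H^q(A;M)$ for all $q$, all maps $B\to L$, and all local systems $M$ on $L$.
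\end{proposition}

\begin{remark}\label{rem:Post}
Write $K_N$ for the $N$th Postnikov truncation of $K$. We will use two facts from obstruction theory.
\begin{enumerate}
\item If $W$ is a complex of dimension at most $d$, then $\Map(W,K)\to\Map(W,K_N)$ is an isomorphism on $\pi_j$ for $j\leq N-d$, at every base point.
\item If $K$ is connected with fundamental group $G$ and $N\geq2$, then $K_N$ is a pullback of the form $K_{N-1}\times_{K(\pi_NK,N+1)}BG$.
\end{enumerate}
Suppose that a map of connected pro-spaces induces equivalences on $\Map(-,BG)$ for all groups $G$, and isomorphisms on cohomology with all local coefficients. By the second fact and induction, it induces equivalences on $\Map(-,K_N)$ for all $K$ and $N$.
\end{remark}

\subsection{Stable sequences}

\begin{definition}
A sequence $Y_m\to Y_{m+1}\to\cdots$ of groups, or of objects of $\cS$, is \emph{stable} if for every set $I$ the map
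\[
\alpha\colon\colim_n\,(Y_n^I)\longrightarrow(\colim_nY_n)^I
\]
is an isomorphism, respectively an equivalence.
\end{definition}

Filtered colimits commute with finite limits, so stable sequences in $\cS$ are closed under finite limits. A sequence of loop spaces and loop maps is stable if and only if its sequences of groups $\pi_j$, $j\geq0$, are stable.

\begin{lemma}\label{lem:stable}
A sequence of groups $\Lambda_n$ with colimit $\Lambda$ is stable as soon as $\alpha$ is bijective for $I=\NN$. In this case some $\Lambda_n\to\Lambda$ is surjective.
\end{lemma}

\begin{proof}
If no $\Lambda_n\to\Lambda$ were surjective, we could choose $u_i\in\Lambda$ not coming from $\Lambda_i$, and $(u_i)$ would not lie in the image of $\alpha$. Likewise, for each $n$ the kernel of $\Lambda_n\to\Lambda$ dies in a single $\Lambda_{n'}$. Otherwise, elements $v_i$ of this kernel surviving in $\Lambda_{n+i}$ would give a non-trivial element of $\ker\alpha$. These two properties imply that $\alpha$ is bijective for every $I$.
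\end{proof}

\section{Another model for the Cartesian product}

In this section we describe the strong shape of $Z\times P$ as a colimit. This gives the existence half of Theorem~\ref{thm:A}, and it will let us pass from sets of morphisms to mapping spaces. For compact $Z$, an explicit resolution of $Z\times P$ was constructed in \cite{M03}.

\begin{definition}
For a pro-space $A$ and $P\in\cS$, let $A\otimes P$ be the pro-space with
\[
\Map(A\otimes P,B)=\Map(P,\Map(A,B)).
\]
The maps $A\to\ast$ and $P\to\ast$ induce a \emph{comparison map} $\kappa\colon A\otimes P\to A\times P$. On mapping into $K\in\cS$, it becomes
\begin{equation}\label{eq:kappa}
\colim_\lambda\Map\bigl(P,\Map(A_\lambda,K)\bigr)\longrightarrow\Map\bigl(P,\colim_\lambda\Map(A_\lambda,K)\bigr).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:tensor}
For every space $Z$ and every polyhedron $P$, there is an equivalence $\Pi(Z\times P)\simeq\Pi Z\otimes P$ compatible with the two projections.
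\end{proposition}

\begin{proof}
Let $\cM'$ be the simplicial set of functions $Z\times P\times\Delta^\bullet\to K$ which are continuous on $Z\times\sigma\times\Delta^\bullet$ for every closed simplex $\sigma$ of $P$. After ordering the vertices of $P$, this is the simplicial set of maps from $P$ to $\cM(Z,K)$, so it models $\Map(\Pi Z\otimes P,K)$. We must show that the natural inclusion $\cM(Z\times P,K)\subset\cM'$ is an equivalence.

We use Mather's device for making a partition of unity locally finite (see \cite[Appendix]{Dold}). In barycentric coordinates, define $\rho\colon P\to P$ by taking $\rho(x)_v$ proportional to
\[
\max\bigl(0,\;2x_v-\max_ux_u\bigr).
\]
This map sends each closed simplex continuously into itself. If $x\in\sigma$, then
\[
\Bigl\{y\;\Bigm|\;\sum_{v\notin\sigma}y_v<\tfrac12\max_uy_u\Bigr\}
\]
is an open neighbourhood of $x$ which $\rho$ maps into $\sigma$. Precomposition with $\rho$ therefore carries $\cM'$ into $\cM(Z\times P,K)$. The linear homotopy from $\id_P$ to $\rho$ is continuous and preserves every simplex, so it induces homotopies on both simplicial sets. Hence $\rho^*$ is a homotopy inverse to the inclusion.
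\end{proof}

\begin{corollary}\label{cor:exist}
Let $X$ and $Z$ be spaces and $P$ a polyhedron. Any pair of strong shape morphisms $a\colon Z\to X$ and $b\colon Z\to P$ is the pair of projections of a strong shape morphism $Z\to X\times P$.
\end{corollary}

\begin{proof}
Since $P$ is a polyhedron, $b$ is represented by a continuous map. Take the composite
\[
\Pi Z\xrightarrow{\ \Pi(\id,b)\ }\Pi(Z\times P)\simeq\Pi Z\otimes P\xrightarrow{\ a\otimes P\ }\Pi X\otimes P\simeq\Pi(X\times P).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:spaces}
Let $T$ be a product of $X$ and $Y$ in $\SSh$, and let $\varphi\colon\Pi T\to\Pi X\times\Pi Y$ represent its projections. Then $\Map(\Pi Z,\varphi)$ is an equivalence for every space $Z$.
\end{corollary}

\begin{proof}
For a polyhedron $W$, Proposition~\ref{prop:tensor} gives
\[
[W,\Map(\Pi Z,A)]\cong\pi_0\Map(\Pi(Z\times W),A),
\]
naturally in $A$. The universal property of $T$, applied to $Z\times W$, shows that $\Map(\Pi Z,\varphi)$ is bijective on $[W,-]$ for all $W$. The claim follows from the Yoneda lemma.
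\end{proof}

Our positive results will be deduced from the following criterion.

\begin{lemma}\label{lem:suff}
Let $X$ be a continuum and $\{Y_\mu\}$ a strong expansion of a space $Y$. Suppose that $\kappa\colon\bX\otimes P\to\bX\times P$ is an equivalence whenever $P$ is a component of some $Y_\mu$. Then $X\times Y$ is a product in $\SSh$.
\end{lemma}

\begin{proof}
For an ANR $K$, the space $K^X$ is an ANR, and $\cM(X\times Y,K)=\cM(Y,K^X)$. It follows that
\[
\Pi(X\times Y)\simeq\lim_\mu\Pi(X\times Y_\mu)\simeq\lim_\mu(\bX\otimes Y_\mu).
\]
It thus suffices to prove that $\Map(\Pi Z,\kappa)$ is an equivalence for $P=Y_\mu$ and every space $Z$.

Let $S=\pi_0P$, and write $P_s$ for the components. Both $\bX\otimes P$ and $\bX\times P$ map to $S$. A point of $\Map(\Pi Z,S)$ is a decomposition $Z=\coprod_sZ_s$. For any pro-space $A$ over $S$, the fibre of $\Map(\Pi Z,A)$ over this point is $\prod_s\Map(\Pi Z_s,A\times_S\{s\})$. Now
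\[
\bX\otimes P=(\bX\otimes P_s)\sqcup(\bX\otimes(P\setminus P_s))
\]
is a finite coproduct, and so is computed levelwise. The fibre of $\kappa$ over $s$ is therefore the comparison map of $P_s$, which is an equivalence.
\end{proof}

\section{Filters and homotopy pro-groups}

Corollary~\ref{cor:spaces} does not say that $\varphi$ is an equivalence, since it tests $\varphi$ only on pro-spaces of the form $\Pi Z$. The aim of this section is to show that these tests still see all the homotopy pro-groups. We will regard filters as pro-sets, as in \cite{Blass}.

\subsection{Constructing the test spaces}

\begin{construction}\label{con:filter}
Let $\cF$ be a filter on a set $I$. We write $\bU=\{U\}_{U\in\cF}$ for the pro-set formed by its members and their inclusions, and call it a \emph{filter pro-set}. Let $I_\cF$ be the space $I\sqcup\{\infty\}$ in which the points of $I$ are isolated and the neighbourhoods of $\infty$ are the sets $U\cup\{\infty\}$ with $U\in\cF$. We take $\infty$ as base point, and write $I_+$ for the same pointed set with the discrete topology.
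\end{construction}

\begin{lemma}\label{lem:cofibre}
There is a cofibre sequence of pointed pro-spaces $\bU_+\to I_+\to\Pi(I_\cF)$.
\end{lemma}

\begin{proof}
The levelwise cofibre of the first map is $\{(I\setminus U)_+\}_{U\in\cF}$. We claim that the collapse maps $I_\cF\to(I\setminus U)_+$ form a strong expansion. For an ANR $K$, the colimit of the $\cM((I\setminus U)_+,K)$ is the Kan subcomplex of $\cM(I_\cF,K)$ consisting of those $f$ with $f(i,-)=f(\infty,-)$ for all $i$ in some member of $\cF$.

An ANR is locally equiconnected. This means that, for $(x,y)$ in some neighbourhood $O$ of the diagonal, there is a path from $x$ to $y$ which depends continuously on $(x,y)$ and is constant when $x=y$.

Let $f\colon I_\cF\times\Delta^n\to K$ have boundary in the subcomplex, as witnessed by $U_0\in\cF$. Since $\Delta^n$ is compact, there is $U\subset U_0$ in $\cF$ with $(f(i,t),f(\infty,t))\in O$ for all $i\in U$ and all $t$. For $i\in U$, move $f(i,t)$ along the chosen path, and leave $f$ unchanged elsewhere. This deforms $f$ into the subcomplex relative to the boundary. The inclusion is therefore a weak equivalence.
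\end{proof}

\begin{lemma}\label{lem:cover}
Let $G=\{G_\lambda\}$ be an inverse system of non-empty Kan complexes over a directed set. There are a filter with base $\{U_\lambda\}$ and a level map $U_\lambda\to G_\lambda$ which is surjective on $\pi_0$ at every level.
\end{lemma}

\begin{proof}
Put $I=\coprod_\mu\pi_0G_\mu$ and $U_\lambda=\coprod_{\mu\geq\lambda}\pi_0G_\mu$. Choose a vertex in each component of each $G_\mu$, and send that component to the image of its vertex in $G_\lambda$.
\end{proof}

\subsection{The homotopy pro-groups of a product}

\begin{proposition}\label{prop:detect}
Let $\varphi\colon A\to B$ be a map of pointed pro-spaces such that $\Map(\Pi Z,\varphi)$ is an equivalence for every space $Z$. Then $\varphi$ induces an isomorphism of pro-groups $\pi_jA\to\pi_jB$ for every $j\geq1$.
\end{proposition}

\begin{proof}
The hypothesis includes the case of a point, so it also holds for pointed mapping spaces. By Lemma~\ref{lem:cofibre}, $\Map(\bU,\Omega A)$ is the fibre of
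\[
\Map_*(\Pi(I_\cF),A)\longrightarrow\Map_*(I_+,A),
\]
and similarly for $B$. Hence
\begin{equation}\label{eq:loops}
\Map(\bU,\Omega^jA)\simeq\Map(\bU,\Omega^jB)
\end{equation}
for every filter pro-set $\bU$ and every $j\geq1$.

Represent $\varphi$ by a level map, and let $F$ be the levelwise homotopy fibre of $\Omega^j\varphi$. By \eqref{eq:loops}, the map $\bU\to F$ of Lemma~\ref{lem:cover} is null. Since it is levelwise surjective on $\pi_0$, each $\lambda$ admits $\mu\geq\lambda$ such that $\pi_0F_\mu\to\pi_0F_\lambda$ is constant. As $\pi_0F_\mu$ surjects onto the kernel of $\pi_j\varphi_\mu$, this kernel dies in $\pi_jA_\lambda$.

Next apply Lemma~\ref{lem:cover} to $\Omega^jB$. By \eqref{eq:loops}, the resulting map lifts to $\Omega^jA$. Each $\lambda$ therefore admits $\mu\geq\lambda$ such that the image of $\pi_jB_\mu$ in $\pi_jB_\lambda$ lies in the image of $\pi_jA_\lambda$.

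These two conditions characterize the level maps of pro-groups which are isomorphisms \cite[Ch.~II, \S2]{MS}.
\end{proof}

\begin{corollary}\label{cor:coh}
Let $X$ and $Y$ be connected spaces, and let $T$ be a non-empty connected space which is their product in $\SSh$. Then $\Pi T\to\Pi X\times\Pi Y$ induces isomorphisms on fundamental pro-groups and on cohomology with all local coefficients.
\end{corollary}

\begin{proof}
Choose a base point in $T$, and combine Corollary~\ref{cor:spaces} with Propositions~\ref{prop:detect} and~\ref{prop:AM}.
\end{proof}

\section{The main theorem}

We can now state and prove the precise form of Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:main}
Let $X$ be the limit of a tower of finite connected polyhedra $X_n$. Consider the following conditions.
\begin{enumerate}
\item $X\times Y$ is a product in $\SSh$ for every space $Y$ which has a strong expansion by finite-dimensional polyhedra.
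\item Some topological space is a product of $X$ and $R$ in $\SSh$.
\item For all $m$, all local systems $M$ on $X_m$ and all $q$, the sequence $\{H^q(X_n;M)\}_{n\geq m}$ is stable. Equivalently, $H^q(X;M^I)\to H^q(X;M)^I$ is bijective for every set $I$.
\end{enumerate}
Then $1\Rightarrow2\Rightarrow3$. If the dimensions of the $X_n$ are bounded, then also $3\Rightarrow1$.
\end{theorem}

\begin{remark}
Condition 1 requires no common bound on the dimensions in the expansion of $Y$. It therefore covers all compact Hausdorff spaces, as well as all finite-dimensional polyhedra. Taking $Y=R$ gives $1\Rightarrow2$.
\end{remark}

We first translate condition 3 into a statement about mapping spaces.

\begin{lemma}\label{lem:loopstable}
Suppose that condition 3 holds and that $\dim X_n\leq d$ for all $n$. Then for every $K\in\cS$, every $y\colon X_m\to K$ and every $k\geq1$, the sequence $\{\Omega^k_y\Map(X_n,K)\}_{n\geq m}$ is stable.
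\end{lemma}

\begin{proof}
It suffices to treat $k=1$, and we may assume that $K$ is connected. Stability can be checked on one homotopy group at a time. By Remark~\ref{rem:Post}, we may thus replace $K$ by $K_N$, and we argue by induction on $N\geq1$.

Let $\pi=\pi_1X_m$, and let $A_n\subset\pi$ be the image of $\pi_1X_n$. For $M=\bigoplus_{i\geq m}\ZZ[\pi/A_i]$ we have $H^0(X_n;M)=M^{A_n}$. By Lemma~\ref{lem:stable}, some $M^{A_n}$ contains every $M^{A_i}$. This $A_n$ fixes each coset $A_i\in\pi/A_i$, so $A_n\subset A_i$ for all $i$. The sequence of subgroups $A_n$ is thus eventually constant. Now $\Omega_y\Map(X_n,K_1)$ is the centralizer of $y_*A_n$ in $\pi_1K$, so it too is eventually constant. This settles $N=1$.

Let $N\geq2$. The pullback of $K_N\to K_{N-1}$ to $X_m$ has the section $y$, and so is of the form $K(M,N)\to X_m$. We obtain fibre sequences, natural in $n$,
\[
\Omega_y\Map(X_n,K_N)\longrightarrow\Omega_y\Map(X_n,K_{N-1})\longrightarrow\Map_{/X_m}(X_n,K(M,N)).
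\]
The right-hand terms form a sequence of loop spaces with homotopy groups $H^{N-j}(X_n;M)$, which is stable by hypothesis. The middle sequence is stable by induction. Hence so is the sequence of fibres.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
$(2\Rightarrow3)$. Let $T$ be a product of $X$ and $R$. By Corollary~\ref{cor:exist}, its projections are represented by a composite
\[
\varphi\colon\Pi T\xrightarrow{\ h\ }\bX\otimes R\xrightarrow{\ \kappa\ }\bX\times R.
\]
The universal property gives a morphism $j\colon X\times R\to T$ with $\varphi j\simeq\kappa$, and in particular $T$ is non-empty. Since $\varphi jh\simeq\varphi$, we have $jh=\id_T$ in $\SSh$. Every map from $T$ to a two-point space therefore factors in $\SSh$ through the connected space $X\times R$, and is constant. So $T$ is connected.

Fix $m$ and $q$, and regard all three pro-spaces as lying over $X_m$. By Corollary~\ref{cor:coh}, $\varphi^*$ is an isomorphism on $H^{q+1}(-;M)$ for every local system $M$ on $X_m$. Hence $(\varphi^*)^{-1}h^*$ is a left inverse of $\kappa^*$, natural in $M$.

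For an infinite loop space $\Phi$ we have $[R,\Phi]=\pi_0\Phi\oplus(\pi_1\Phi)^\NN$. Apply this to $\Phi=\Map_{/X_m}(X_n,K(M,q+1))$ and to the colimit of these spaces. We find that $\kappa^*$ is the direct sum of the identity of $H^{q+1}(X;M)$ and the map
\[
\alpha_M\colon\colim_n\bigl(H^q(X_n;M)^\NN\bigr)\longrightarrow H^q(X;M)^\NN.
\]
Thus $\alpha_M$ has a left inverse $s_M$ which is natural in $M$. In particular it is injective.

To prove surjectivity, let $(u_i)\in H^q(X;M)^\NN$. Put $M'=\bigoplus_\NN M$, with inclusions $\iota_i$ and projections $p_i$, and consider
\[
u'=(\iota_iu_i)_{i\in\NN}\in H^q(X;M')^\NN.
\]
The element $s_{M'}(u')$ is represented by some $v\in H^q(X_n;M')^\NN$. For each $k$, the sequence $p_ku'$ has $u_k$ in position $k$ and zero elsewhere. It therefore lies in the image of $\alpha_M$, and is fixed by $\alpha_Ms_M$. By naturality,
\[
p_ku'=\alpha_Ms_M(p_ku')=\alpha_M(p_kv).
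\]
So every $u_k$ comes from $H^q(X_n;M)$, with $n$ independent of $k$. This shows that $\alpha_M$ is surjective, and Lemma~\ref{lem:stable} gives condition 3.

\smallskip
$(3\Rightarrow1)$. By Lemma~\ref{lem:suff}, it is enough to show that $\kappa$ is an equivalence for every connected finite-dimensional polyhedron $P$. Fix $K\in\cS$, and put $V_n=\Map(X_n,K)$ and $V=\colim_nV_n$. In view of \eqref{eq:kappa}, we must show that
\begin{equation}\label{eq:commute}
\colim_n\Map(P,V_n)\longrightarrow\Map(P,V)
\end{equation}
is an equivalence.

Suppose first that $P=\bigvee_IS^k$ with $k\geq1$. Evaluation at the base point maps both sides to $V$. Every point $y$ of $V$ comes from some $V_m$, and the map on fibres over $y$ is
\[
\colim_n\,(\Omega^k_yV_n)^I\longrightarrow(\Omega^k_yV)^I.
\]
This is an equivalence by Lemma~\ref{lem:loopstable}.

The class of $P$ for which \eqref{eq:commute} is an equivalence contains the point, and is closed under homotopy pushouts because filtered colimits commute with pullbacks. A connected finite-dimensional polyhedron is equivalent to a finite-dimensional CW complex with one vertex and based attaching maps. Its $1$-skeleton is a wedge of circles. For $k\geq2$, its $k$-skeleton is the cofibre of a map from a wedge of $(k-1)$-spheres to the $(k-1)$-skeleton. Induction over the skeleta completes the proof.
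\end{proof}

\section{Corollaries and applications}\label{sec:app}

We first record what the main theorem says about familiar classes of continua. We then treat the Hawaiian earring directly, by an argument which also applies to ordinary shape.

\subsection{Continua which admit products}

\begin{corollary}
Let $X$ be a continuum which has a product with $R$ in $\SSh$. Then each $H^q(X;\ZZ)$ is finitely generated, and the fundamental pro-group of $X$ is Mittag-Leffler.
\end{corollary}

\begin{proof}
Condition 3 of Theorem~\ref{thm:main} holds. By Lemma~\ref{lem:stable}, $H^q(X;\ZZ)$ is a quotient of some $H^q(X_n;\ZZ)$. The second claim is the eventual constancy of the subgroups $A_n$ in the proof of Lemma~\ref{lem:loopstable}, which used no bound on dimension.
\end{proof}

For instance, the Hawaiian earring, the Menger curve and the dyadic solenoid have no product with $R$ in $\SSh$.

\begin{corollary}\label{cor:FANR}
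If $X$ is a connected FANR, then $X\times Y$ is a product in $\SSh$ for every space $Y$.
\end{corollary}

\begin{proof}
A connected FANR is a pointed FANR \cite{HH}, and therefore has the strong shape of a CW complex \cite{EG}. So $\bX$ is a constant pro-space, $\kappa$ is an equivalence for every $P$, and Lemma~\ref{lem:suff} applies.
\end{proof}

\begin{corollary}
Let $X$ be a finite-dimensional continuum whose fundamental pro-group is isomorphic to a group. Then $X$ has a product with $R$ in $\SSh$ if and only if $X$ is an FANR.
\end{corollary}

\begin{proof}
One direction is Corollary~\ref{cor:FANR}. For the other, assume condition 3 of Theorem~\ref{thm:main}. We show that $F=\Map(\bX,-)$ preserves products. It is then an accessible functor preserving all limits, hence corepresentable \cite[Prop.~5.5.2.7]{HTT}. Thus $X$ has the shape of a polyhedron, and is an FANR.

Let $G$ be the fundamental pro-group. On $1$-types, $F$ agrees with $\Map(BG,-)$, and so preserves products. Given a family in $\cS$, we compare it with the family of its $1$-truncations and pass to fibres. This reduces us to showing that $\Map_{/BG}(\bX,-)$ preserves products of fibrations over $BG$ with simply connected fibres.

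Since $X$ is finite-dimensional, we may assume that all these fibres are $N$-truncated for a fixed $N$. Induction over the relative Postnikov towers leaves us with the maps
\[
H^q\Bigl(X;\prod_{i\in I}M_i\Bigr)\longrightarrow\prod_{i\in I}H^q(X;M_i)
\]
for $G$-modules $M_i$. Each $M_i$ is a retract of $M=\prod_iM_i$. The displayed map is therefore a retract of the isomorphism $H^q(X;M^I)\to H^q(X;M)^I$.
\end{proof}

\begin{example}
The hypothesis on the fundamental pro-group is needed. Let $A$ be a finite acyclic complex with non-trivial fundamental group. Let $X_n$ be the wedge of $n$ copies of $A$, with bonding maps collapsing the last copy, and let $X=\lim X_n$.

A local system $M$ on $X_m$ is constant on the later copies of $A$. The sequence $H^q(X_n;M)$ is thus constant, and $X$ satisfies all three conditions of Theorem~\ref{thm:main}. If $X$ were an FANR, all maps from $X$ to polyhedra would factor up to homotopy through a single $X_n$. The projection onto the $(n+1)$st copy of $A$ does not.
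\end{example}

\subsection{The Hawaiian earring}

Fix $k,l\geq1$ and put $N=k+l$. Let $E$ be the $k$-dimensional earring, that is, the limit of the wedges $E_n=\bigvee_{r\leq n}S^k_r$, and write $\bE=\Pi E$. Let $P=\bigvee_{i\geq1}S^l_i$. For $k=l=1$ these are $\HH$ and $R$.

\begin{theorem}\label{thm:earring}
There are a space $Z$ and a strong shape morphism $w\colon Z\to E\times P$ whose two projections are constant in $\SSh$, but which is not constant even in $\Sh$. Moreover, $E$ and $P$ have no product in either $\SSh$ or $\Sh$.
\end{theorem}

\begin{construction}
Let $\cF$ be the cofinite filter on $I=\{1,2,\dots\}$. Define $Z$ to be the $(N-1)$-fold suspension of the mapping cone of $I_+\to I_\cF$. By Lemma~\ref{lem:cofibre} and Remark~\ref{rem:Pi},
\[
\Pi Z\simeq\Sigma^N\bU_+=\Bigl\{\,\bigvee_{r>n}S^N\Bigr\}_n,
\]
with inclusions as bonding maps.

Let $W=\bigvee_{r\geq1}S^k_r$, with the CW topology. The map $W\to E$ and the base point of $P$ give compatible maps from $W\times P$ and from $\bE$ to $\bE\otimes P$. Hence they give a map $Q\to\bE\otimes P$ from the pushout
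\[
Q=\{Q_n\},\qquad Q_n=(W\times P)\cup_{W\times\ast}E_n.
\]
Its composite with $\kappa$ is the evident level map $Q_n\to E_n\times P$.

For $r>n$, the image of $S^k_r\times S^l_r$ in $Q_n$ is a copy of $(S^k\times S^l)/(S^k\times\ast)=\Sigma^l(S^k_+)$. Let $s\colon S^N\to\Sigma^l(S^k_+)$ be the $(l-1)$-fold suspension of the map $S^{k+1}\to\Sigma(S^k_+)$ which identifies the two poles. It has degree $\pm1$ on the top cell. Its projection to $S^l$ is null-homotopic as a pointed map, since for $l=1$ that projection factors through an interval.

Using $s$ on each summand gives a level map $\bigvee_{r>n}S^N\to Q_n$. We define $w$ to be the composite $\Pi Z\to Q\to\bE\otimes P$.
\end{construction}

\begin{proof}[Proof (of Theorem~\ref{thm:earring})]
At level $n$, the projection of $w$ to $E_n$ is strictly constant. One fixed null-homotopy, used on every summand, contracts the projections to $P$ compatibly with the bonding maps. So $w$ has the same projections in $\SSh$ as the constant map $c$ at the base point.

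To distinguish $w$ from $c$ we use a cohomology class. For any abelian group $A$, Proposition~\ref{prop:tensor} and the vanishing of $H^N(E;A)$ give
\[
H^N(E\times P;A)=\prod_iH^k(E;A)=\prod_i\bigoplus_rA.
\]
The $N$-cells of $W\times P$ and of $Q_n$ are indexed by the pairs $(r,i)$, and all cellular boundary maps vanish. Hence $H^N(Q_n;A)\cong H^N(W\times P;A)=\prod_i\prod_rA$, and restriction from $E\times P$ is the evident inclusion.

Take $A=\bigoplus_r\ZZ e_r$, and let $u\in H^N(E\times P;A)$ have the value $e_r$ at $(r,r)$ and zero elsewhere. Then
\[
w^*u\in H^N(Z;A)=\colim_n\prod_{r>n}A
\]
is the germ of the sequence $(\pm e_r)_r$, which is non-zero. Since $c^*u=0$, we have $w\neq c$ in $\Sh$.

We next observe that $\varepsilon^*u=u$ for every shape morphism $\varepsilon\colon E\times P\to E\times P$ commuting with both projections. Indeed, the coordinates of $A$ give an injection
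\[
H^N(E\times P;A)\longrightarrow\prod_rH^N(E\times P;\ZZ).
\]
The $r$th coordinate of $u$ is the cup product of a class pulled back from $E$ and a class pulled back from $P$, so $\varepsilon^*$ fixes it.

Now suppose that $T$ is a product of $E$ and $P$ in one of the two categories. A shape morphism $T\to E$ is an element of $\lim_n[T,E_n]$, and choosing homotopies between consecutive terms lifts it to $\SSh$. In either case, then, Corollary~\ref{cor:exist} gives a morphism $h\colon T\to E\times P$ commuting with the projections. The universal property gives such a morphism $j\colon E\times P\to T$, and it also forces $jw=jc$. For $\varepsilon=hj$ we obtain
\[
w^*u=w^*\varepsilon^*u=c^*\varepsilon^*u=0,
\]
a contradiction.
\end{proof}

Together with Corollary~\ref{cor:exist}, this completes the proof of Theorem~\ref{thm:A}.

\section{The expansion conjecture}\label{sec:conj}

By Proposition~\ref{prop:tensor}, the map $\kappa\colon\bX\otimes P\to\bX\times P$ is an equivalence precisely when $\{X_n\times P\}$ is a strong expansion of $X\times P$. In this section we examine how far this condition is forced by the universal property of a single product.

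\subsection{A criterion in finite dimensions}

\begin{theorem}\label{thm:exp}
Let $X$ be a finite-dimensional continuum and $P$ a connected finite-dimensional polyhedron. Then $X\times P$ is a product in $\SSh$ if and only if $\kappa\colon\bX\otimes P\to\bX\times P$ is an equivalence.
\end{theorem}

\begin{proof}
The condition is clearly sufficient. Conversely, suppose that $X\times P$ is a product. By Corollary~\ref{cor:coh} and Remark~\ref{rem:Post}, the map \eqref{eq:kappa} is an equivalence for every truncated $K$. On both of its sides, replacing $K$ by $K_N$ does not change $\pi_j$ for $j\leq N-\dim X-\dim P$. It is therefore an equivalence for every $K$.
\end{proof}

This gives a counterpart of the main theorem for the second factor. The finiteness argument in its proof is the usual one, going back to \cite{Brown}.

\begin{corollary}
Let $P$ be a countable, connected, finite-dimensional polyhedron with fundamental group $\pi$, and let $C$ be the chain complex of its universal cover. The following are equivalent.
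\begin{enumerate}
\item $X\times P$ is a product in $\SSh$ for every finite-dimensional continuum $X$.
\item $\HH\times P$ is a product in $\SSh$.
\item $C$ is chain homotopy equivalent to a bounded complex of finitely generated projective $\ZZ\pi$-modules.
\end{enumerate}
\end{corollary}

\begin{proof}
For a local system $M$ on $X_m\times P$, the map $\kappa^*$ is induced by
\begin{equation}\label{eq:chains}
\colim_n\Hom_{\ZZ\pi}\bigl(C,C^*(X_n;M)\bigr)\longrightarrow\Hom_{\ZZ\pi}\bigl(C,\colim_nC^*(X_n;M)\bigr).
\end{equation}
The implication $1\Rightarrow2$ is immediate.

$(2\Rightarrow3)$. For $X=\HH$ and a $\ZZ\pi$-module $M$, the complex $\colim_nC^*(X_n;M)$ has $M$ in degree $0$, has $\bigoplus_\NN M$ in degree $1$, and has zero differential. Theorem~\ref{thm:exp} thus gives $\bigoplus_\NN H^*(P;M)\cong H^*(P;\bigoplus_\NN M)$. Passing to retracts, $H^*(P;-)$ commutes with all countable sums of modules. By induction on length, chain homotopy classes of maps out of $C$ commute with countable sums of uniformly bounded complexes.

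Write $P$ as an increasing union of finite subcomplexes, and let $C_i\subset C$ be the corresponding finite free complexes. The telescope sequence
\[
0\longrightarrow\bigoplus_iC_i\longrightarrow\bigoplus_iC_i\longrightarrow C\longrightarrow0
\]
now shows that $[C,C]=\colim_i[C,C_i]$. So $C$ is a homotopy retract of some $C_i$, which is equivalent to condition 3.

$(3\Rightarrow1)$. Condition 3 makes \eqref{eq:chains} a quasi-isomorphism. It also implies that $H_0C=\ZZ$ is a finitely presented $\ZZ\pi$-module, so that $\pi$ is finitely generated.

For a group $G$, the functors $\Map(X_n,BG)\to\Map(X_{n+1},BG)$ are faithful, being inclusions of centralizers on automorphism groups. A homomorphism from $\pi$ to an increasing union of groups lands in one of them. Hence \eqref{eq:kappa} is an equivalence for $K=BG$. By Remark~\ref{rem:Post} it is an equivalence for every truncated $K$, and we conclude as in Theorem~\ref{thm:exp}.
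\end{proof}

When $\pi$ is finitely presented, condition 3 says that $P$ is finitely dominated \cite{Wall}.

\subsection{The expansion conjecture}

We expect the dimension hypotheses in Theorem~\ref{thm:exp} to be unnecessary.

\begin{conjecture}[The expansion conjecture]
Let $X=\lim X_n$ be a continuum and $P$ a connected polyhedron. Then $X\times P$ is a product in $\SSh$ if and only if $\{X_n\times P\}$ is a strong expansion of $X\times P$.
\end{conjecture}

\begin{remark}
If $X\times P$ is a product, Proposition~\ref{prop:detect} shows that $\kappa$ induces isomorphisms on all homotopy pro-groups, whatever the dimensions. What we have not proved is that $\kappa$ is then an equivalence. The Whitehead theorem fails for infinite-dimensional pro-spaces, so this step needs a further argument.
\end{remark}

\end{document}
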